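# Smoothness of the centripetal four-point subdivision scheme for arbitrary initial polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The four-point scheme with iterated centripetal parameterization is known to converge, but the smoothness of its limit curves has rested on numerical evidence. We show that the scheme becomes asymptotically equivalent to a pair of stationary linear schemes, except possibly at the initial points. We deduce that every initial polygon in $\mathbb R^d$ has a limit of class $C^{1,\gamma}$, with the optimal exponent $\gamma=\log_2(4-2\sqrt2)$. For $d\ge2$ and almost every polygon, the limit is a regular curve.

**Keywords:** Nonlinear subdivision · Centripetal parameterization · Asymptotical equivalence · Tangent continuity

**MSC:** 26A16 · 65D17

## 1 Introduction

This paper determines the smoothness of the centripetal four-point scheme of Dyn, Floater and Hormann [4]. They proved convergence, and supported smoothness by numerical examples only. We prove that, for every initial polygon in any dimension, the limit is of class $C^{1,\gamma}$ with
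$$\gamma=\log_2(4-2\sqrt2)=0.228\ldots$$
Its derivative can vanish only at initial points, where the curve then has a cusp. In dimension at least two this almost never happens. Away from cusps, the unit tangent has modulus of continuity $h\log(1/h)$. Both the exponent and the modulus are optimal.

As far as we know, the earlier smoothness results that bear on this scheme are all conditional. Dyn and Hormann [5] derive tangent continuity of planar curves from summability of the maximal turning angles. Ewald, Reif and Sabin [8] obtain Hölder regularity of similarity-invariant schemes once the refined polygons are known to straighten, which interval arithmetic can confirm for an individual polygon. The splitting into a tangential and a normal linear scheme is due to them. Ugail [11] recently used the normal scheme to obtain arc length regularity for a different scheme. The remaining difficulty is to control all polygons at once, including those that do not straighten.

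Our strategy comes from the analysis of non-stationary surface schemes by Conti, Donatelli, Romani and Novara [1], which builds on Dyn and Levin [6]. There, level-dependent matrices approach a stationary matrix geometrically, a telescoping identity transfers the stationary estimates, and an extraordinary point is approached through rings of regular patches. Here the level dependence is produced by the data, and the initial points act as extraordinary vertices. Geometric convergence of the rules must therefore be proved rather than assumed. Related perturbation arguments appear in [2], and contraction of ratios of neighbouring differences is used in [9].

### 1.1 Motivation

The linear four-point scheme [3, 7] can produce loops and overshoots when the edge lengths vary. The scheme of [4] counters this by recomputing Lee's centripetal parameterization [10] at every level. This makes the rules nonlinear, and for unevenly spaced data they are far from the linear ones.

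A chordal variant is also considered in [4]. We treat it only for small turning angles (Subsection 5.3), and we do not settle its tangent continuity for arbitrary polygons.

### 1.2 Subdivision framework

Let $x^0_i\in\mathbb R^d$, $i\in\mathbb Z$, with $x^0_{i+1}\ne x^0_i$. Closed polygons correspond to periodic data. At level $k$, choose knots with
$$t_{i+1}-t_i=|x^k_{i+1}-x^k_i|^{1/2}.$$
Put $x^{k+1}_{2i}=x^k_i$. Let $x^{k+1}_{2i+1}$ be the value at $(t_i+t_{i+1})/2$ of the cubic that interpolates $x^k_j$ at $t_j$ for $j=i-1,\dots,i+2$.

Let $f_k$ be the piecewise linear function with $f_k(2^{-k}i)=x^k_i$. By [4], $f_k$ converges locally uniformly to a continuous function $f$.

We identify a vertex with its dyadic parameter and call the integers *control points*. At level $k\ge1$, vertices of odd index are *new* and the others are *old*. We write $x^k_{i+1}-x^k_i=\ell^k_iT^k_i$ with $|T_i^k|=1$. The *angle* of a vertex is the angle in $[0,\pi]$ between the directions of its two edges. Its *ratio* $r\ge1$ is the square root of the quotient of the longer length by the shorter. In recursions, a prime refers to the next level.

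Section 2 describes one refinement step, and Section 3 gives bounds valid for all data. Section 4 contains the main results, Theorems 4.1 and 4.2. Examples follow in Section 5. All decimal bounds are rounded in the safe direction.

## 2 Preliminaries on one refinement step

Consider an edge of length $\ell$ and direction $T$, and label its ends 1 and 2 in either order. Let the neighbouring edges at these ends have directions $T_1,T_2$ and lengths $a^2\ell,b^2\ell$. Let $\theta,\psi$ be the angles at ends 1 and 2. Define
$$U=\frac{aT_1-T}{a+1},\quad V=\frac{bT_2-T}{b+1},\quad \omega=\frac{b+\frac12}{a+b+1},\quad w=\tfrac12\big(\omega U-(1-\omega)V\big).$$

**Lemma 2.1.** *The edge is replaced by $\frac\ell2(T+w)$ at end 1 and $\frac\ell2(T-w)$ at end 2. Moreover $|w|\le\frac12$.*

*Proof.* Exchanging the labels changes the sign of $w$, so let end 1 come first. The second divided differences at the two ends are $-U$ and $V$. At the middle knot, the two quadratic interpolants therefore differ from the midpoint of the edge by $\ell U/4$ and $-\ell V/4$. Neville's formula combines them with weights $\omega$ and $1-\omega$. Finally, $|U|,|V|\le1$. ∎

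Put
$$p=\frac{\omega a}{2(a+1)},\qquad q=\frac{(1-\omega)b}{2(b+1)},\qquad \xi=w\cdot T,\qquad \eta=|w-\xi T|.$$
Then
$$w=\xi^0T+p(T_1-T)-q(T_2-T),\qquad \xi^0=\frac\omega2\,\frac{a-1}{a+1}-\frac{1-\omega}2\,\frac{b-1}{b+1}.\tag{2.1}$$
The angle $\psi'$ of the inserted vertex is acute and satisfies
$$\tan\psi'=\frac{2\eta}{1-|w|^2},\qquad \eta\le p\sin\theta+q\sin\psi.\tag{2.2}$$
We shall also use that
$$\frac{|T-w|}{|T+w|}\ \text{ lies between }1\text{ and }\frac{1-\xi}{1+\xi}.\tag{2.3}$$
Since $U\cdot T\ge-1$ and $V\cdot T\le\frac{b-1}{b+1}$, we have
$$\xi\ge-\tfrac12+B(a,b),\qquad B(a,b)=\frac{a+\frac12}{(b+1)(a+b+1)},\tag{2.4}$$
with equality if $\theta=\pi$ and $\psi=0$. The function $B$ increases with $a$ and decreases with $b$, while $\omega$ does the opposite.

Subscripts $\pm$ distinguish the two edges at a vertex.

**Lemma 2.2.** *Let a vertex be end 1 of both its edges, and suppose $p_\pm\le(1+\xi_\pm)/2$. Its next angle satisfies*
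$$\theta'\le\theta+\sum_\pm\Big(\frac{q_\pm\sin\psi_\pm}{1+\xi_\pm}-\arctan\frac{p_\pm\sin\theta}{1+\xi_\pm}\Big).$$

*Proof.* On each side, $T+w$ is a positive multiple of $T+y+z$, where $y=pT_1^\perp/(1+\xi)$, $z=-qT_2^\perp/(1+\xi)$, and $\perp$ denotes the component orthogonal to $T$. Adding $y$ turns $T$ towards the other edge through the angle $\arctan|y|\le\theta/2$. Adding $z$ changes the direction by at most $|z|$, because central projection from a tangent plane to the unit sphere does not increase distances. ∎

## 3 New bounds for the angles and ratios of arbitrary polygons

**Definition 3.1.** A vertex is *mild* if its ratio is at most $8/5$ and its angle is at most $\arcsin\frac35$. It is *tame* if its ratio is at most $3$ and its angle is at most $\pi/2$.

**Lemma 3.1.** *A new vertex has ratio at most $\sqrt3$ and angle at most $0.928$. Moreover:*

*(i) If end 2 of an edge is new or mild, then $p\le0.159$, $-0.434\le\xi\le0.351$, and the inserted vertex is mild.*

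*(ii) If end 2 is mild, then $p\le0.154$. If also $\sin\theta\le\beta$ and $\sin\psi\le\frac35\beta$, then $\sin\psi'\le0.596\,\beta$.*

*Proof.* The first sentence follows from $|w|\le\frac12$ and (2.2).

We next claim that $|V|\le\frac12$ in (i). We have
$$1-|V|^2=\frac{2b(1+\cos\psi)}{(1+b)^2}.$$
For a mild vertex this exceeds $\frac34$. For a new vertex, replacing $b$ by $b^2$ does not increase the right side. It turns it into
$$1-\Big(\frac{2|\tilde w|}{|\tilde T+\tilde w|+|\tilde T-\tilde w|}\Big)^2\ge\frac34,$$
where tildes refer to the parent edge. This proves the claim.

The bounds on $p$ follow from its monotonicity in $b$ and from
$$p=\frac{b+\frac12}{2\big(a+(b+1)/a+b+2\big)}\le\frac{b+\frac12}{2(1+\sqrt{b+1})^2}.$$
With $y=\frac12+b(1-\omega)$ we also have $2p=\omega-\omega^2/y$. The inequality $\omega^2/y\ge0.6\,\omega-0.09\,y$ gives
$$2p\le0.445\,\omega+0.09\,(b+\tfrac12)(1-\omega).\tag{3.1}$$
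Hence $\xi\le p+(1-\omega)/4\le0.351$. By (2.4), $\xi\ge-\frac12+B(0,\sqrt3)\ge-0.434$. By (2.3), the inserted vertex has ratio at most $8/5$.

Convexity gives $1-|w|^2\ge\frac34\omega+\frac{15}{16}(1-\omega)$. Put $g=\frac b{b+1}\sin\psi$, so that $g\le|V|\le\frac12$. Then (2.2) and (3.1) yield
$$\tan\psi'\le\max\Big\{0.594\sin\theta,\ \tfrac{16}{15}\big(0.09(b+\tfrac12)\sin\theta+g\big)\Big\}.$$
For $b\le\sqrt3$ this is at most $0.748<\frac34$, which proves (i). In (ii) we have $b\le\frac85$ and $g\le\frac{24}{65}\beta$, and the bound is at most $0.596\,\beta$. ∎

Thus *all new vertices of level at least 2 are mild*.

**Lemma 3.2.** *One level after its insertion, a vertex has ratio at most $2.64$ and angle at most $1.42$.*

*Proof.* Make the vertex end 2 of both its edges. By Lemma 3.1, $0.649\le1-\xi_\pm\le|T_\pm-w_\pm|\le1.5$. So the squared ratio becomes at most $3\cdot1.5/0.649<2.64^2$.

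Since $q_\pm\le0.317<0.649/2$, Lemma 2.2 applies with the labels exchanged. It shows that the angle increases by at most
$$\sum_\pm\frac{p_\pm\sin\theta_\pm}{1-\xi_\pm},\tag{3.2}$$
which is at most $0.49$. ∎

**Lemma 3.3.** *Consider a vertex with ratio $r$ and two mild neighbours.*

*(a) If $r\le2.7$, then $r'\le3$.*

*(b) If $r\ge2.7$ and the vertex also had mild neighbours at the previous level, then $r'\le0.995\,r$.*

*Proof.* Make the vertex end 1 of both edges, let $+$ be the longer one, and put $n_\pm=T_\pm+w_\pm$. Since $\frac12\le|n_\pm|\le\frac32$, the case $r\le\sqrt3$ is clear. For $r\ge\sqrt3$ we have $r'=r\sqrt{|n_+|/|n_-|}$.

On each side write
$$n=\omega(T+U/2)+(1-\omega)O,\qquad O=T-V/2.$$
Put $s=1/(r+1)$ and $\chi=\cos^2(\theta/2)$. On the long side, $T+U/2$ has component $\frac12+s\chi$ along $T$ and orthogonal component at most $s/2$. On the short side, its component along $T$ is $\frac12+(1-s)\chi$. Therefore
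$$|n_+|\le\omega_+\big(\tfrac12+s\chi+\tfrac14s^2\big)+(1-\omega_+)|O_+|,\tag{3.3}$$
$$|n_-|\ge\omega_-\big(\tfrac12+(1-s)\chi\big)+(1-\omega_-)\,O_-\cdot T_-.\tag{3.4}$$
With $\mu=1/(b+1)$, the bound $\cos\psi\ge\frac45$ gives
$$|O|^2\le0.45+0.9\mu+0.9\mu^2,\qquad O\cdot T\ge\tfrac12+\mu.$$

In case (b) the bounds on $b_\pm$ improve. Since $r>\sqrt3$, the side $+$ was already the longer one at the previous level. At that level $U_+\cdot T_+\le0$, $1-\omega_+\le\frac47$ and $-V_+\cdot T_+\le\frac4{13}$, so $\xi_+\le\frac8{91}$. Also $\xi_-\ge-\frac12+B(1,\frac85)\ge-0.34$. By (2.3), the current values satisfy $b_+\ge0.91$ and $b_-\le1.43$.

Using $a_+=1/r$ and $a_-=r$, we obtain the following bounds.

| | (a), $r\ge\sqrt3$ | (b), $r\ge2.7$ |
|---|---|---|
| $b_+\ge$ | 0.625 | 0.91 |
| $b_-\le$ | 1.6 | 1.43 |
| $s\le$ | 0.367 | 0.271 |
| $\omega_+\ge$ | 0.51 | 0.618 |
| $\omega_-\le$ | 0.485 | 0.377 |
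| $\lvert O_+\rvert\le$ | 1.16 | 1.081 |
| $O_-\cdot T_-\ge$ | 0.884 | 0.911 |
| right side of (3.3) at $\chi=0,\ 1$, at most | 0.841, 1.028 | 0.734, 0.901 |
| right side of (3.4) at $\chi=0,\ 1$, at least | 0.697, 0.884 | 0.756, 0.911 |

Both right sides are affine in $\chi\in[0,1]$. Hence $|n_+|/|n_-|\le1.21$ in (a), and $|n_+|/|n_-|\le0.99$ in (b). ∎

**Lemma 3.4.** *Let a vertex have ratio at most 3 and two mild neighbours with $\sin\psi_\pm\le\frac35\beta$. Then*
$$\theta'\le\theta+c\,(0.961\,\beta-0.975\sin\theta)\quad\text{for some }c\in[0.04,0.55].\tag{3.5}$$
*In particular, if $\theta\le\Theta\le\pi/2$ and $\beta=\sin\Theta$, then $\theta'\le\kappa\Theta$, where $\kappa=0.9997$.*

*Proof.* We have $q/p=G(a)/G(b)$ with $G(x)=x+\frac32+\frac1{2x}$. Since $G(a)\le\frac{14}3$ on $[\frac13,3]$ and $G(b)\ge\frac32+\sqrt2$, it follows that $q\sin\psi\le0.961\,p\beta$.

Moreover $0.03\le p\le0.154$, so $\hat p=p/(1+\xi)$ lies in $[0.02,0.273]$. For $0\le x\le0.273$ we have $\arctan x\ge0.975x$. Lemma 2.2 now gives (3.5) with $c=\hat p_++\hat p_-$.

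For fixed $c$, the right side of (3.5) increases with $\theta$. So in the special case $\theta'\le\Theta-0.00056\sin\Theta\le\kappa\Theta$. ∎

**Proposition 3.1.** *Every vertex other than a control point is tame at all levels at which it exists. A control point has ratio at most 3 from some level on. If it is tame at a level $k\ge3$, it stays tame.*

*Proof.* From level 2 on, old vertices have mild neighbours. For an inserted vertex, use Lemmas 3.1 and 3.2 at its first two levels. Afterwards use Lemma 3.3, and Lemma 3.4 with $\Theta=\pi/2$. For a control point, both parts of Lemma 3.3, as well as Lemma 3.4, are available from level 3 on. ∎

## 4 Analysis of the limit curve in regular and irregular regions

### 4.1 Auxiliary linear algebra results

Norms of sequences are supremum norms. The second differences of the linear four-point scheme with tension $\nu$, suitably scaled, are refined by
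$$(S_\nu y)_{2i}=y_i-2\nu(y_{i-1}+2y_i+y_{i+1}),\qquad (S_\nu y)_{2i+1}=4\nu(y_i+y_{i+1}).$$
Put $\lambda=(2+\sqrt2)/4=2^{-\gamma}=0.853\ldots$. The following estimates are of classical type (see [3, 7]). We include the proof because its identities are needed in Section 5.

**Lemma 4.1.** *We have $\|S_{1/32}^j\|\le C\lambda^j$ and $\|S_{1/16}^j\|\le C(j+1)2^{-j}$.*

*Proof.* Let $\zeta=3-2\sqrt2$ and $(Ly)_i=y_i-\frac\zeta2(y_{i-1}+y_{i+1})$. Then $(1-\zeta)\|y\|\le\|Ly\|\le(1+\zeta)\|y\|$, and
$$(LS_{1/32}y)_{2i}=\lambda(Ly)_i,\qquad |(LS_{1/32}y)_{2i+1}|\le(\tfrac14+\zeta)\|y\|\le\lambda\|Ly\|.\tag{4.1}$$
This proves the first bound.

For $y'=S_{1/16}y$ and $z_i=y_{i-1}-2y_i+y_{i+1}$, we have
$$y'_{2i}=\tfrac12y_i-\tfrac18z_i,\qquad z'_{2i}=\tfrac12z_i,\qquad z'_{2i+1}=-\tfrac18(z_i+z_{i+1}).\tag{4.2}$$
Thus $\|z'\|\le\frac12\|z\|$ and $\|y'\|\le\frac12\|y\|+\frac18\|z\|$, which proves the second. ∎

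The next statement adapts the comparison principle of [1, Section 4.1].

**Proposition 4.1.** *Suppose $\|S^j\|\le C(j+1)^e\rho^j$ with $e\in\{0,1\}$ and $\rho>0$. Let*
$$y^{j+1}=Sy^j+g^j,\qquad \|g^j\|\le C\kappa^j\|y^j\|+h_j.$$
*Then $\|y^j\|\le C'(j+1)^e\rho^j\big(\|y^0\|+\sum_i\rho^{-i}h_i\big)$, where $C'$ depends only on $C$ and $\rho$.*

*Proof.* Telescoping gives
$$y^j=S^jy^0+\sum_{i<j}S^{j-1-i}g^i.\tag{4.3}$$
Hence $v_j=\|y^j\|/((j+1)^e\rho^j)$ satisfies
$$v_j\le C_1\Big(\|y^0\|+\sum_i\rho^{-i}h_i\Big)+C_1\sum_{i<j}(i+1)\kappa^iv_i.$$
Since $\sum(i+1)\kappa^i<\infty$, the discrete Gronwall inequality applies. ∎

### 4.2 Asymptotical equivalence in regular regions

Define
$$\sigma^k_i=\log(\ell^k_i/\ell^k_{i-1}),\qquad \delta^k_i=T^k_i-T^k_{i-1}.$$
For the $i$-th edge, with end 1 first, (2.1) reads $w=\xi^0T_i-p\delta_i-q\delta_{i+1}$. As long as the ratios are at most 3,
$$\xi^0=-\tfrac1{16}(\sigma_i+\sigma_{i+1})+O(\|\sigma\|^2),\qquad p,q=\tfrac18+O(\|\sigma\|).$$
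The components of $\delta_i$ and $\delta_{i+1}$ along $T_i$ are $O(\|\delta\|^2)$. Taking lengths and directions of $T_i\pm w$, we obtain
$$\begin{aligned}
\sigma^{k+1}&=S_{1/32}\,\sigma^k+O(\|\sigma^k\|^2+\|\delta^k\|^2),\\
\delta^{k+1}&=S_{1/16}\,\delta^k+O\big((\|\sigma^k\|+\|\delta^k\|)\|\delta^k\|\big),
\end{aligned}\tag{4.4}$$
with absolute constants.

A compact interval $I$ is a *regular region of level* $m\ge3$ if its endpoints lie in $2^{1-m}\mathbb Z$ and all its vertices are tame at level $m$. By Proposition 3.1 they are then tame at all later levels.

For $k\ge m$, let $J_k$ consist of the vertices of level $k$ in $I$, together with the nearest vertex outside $I$ on each side. These two extra vertices are new. The values of $\sigma$ and $\delta$ on $J_{k+1}$ involve only the data on $J_k$. So (4.4) holds with norms taken over $J_k$, and Lemma 4.1 applies after extension by zero.

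**Proposition 4.2.** *In a regular region of level $m$, with an absolute constant $C$,*
$$\|\sigma^{m+j}\|\le C\lambda^j,\qquad \|\delta^{m+j}\|\le C(j+1)2^{-j},\qquad j\ge0.$$

*Proof.* *Step 1: the angles decay.* Suppose that, in $J_k$, old vertices have angles at most $\Theta\le\pi/2$ and new vertices have $\sin\psi\le\frac35\sin\Theta$. This holds for $k=m$ with $\Theta=\pi/2$. We show that it holds at level $k+1$ with $\kappa\Theta$ in place of $\Theta$.

For inserted vertices, this follows from Lemma 3.1(ii) and $\sin(\kappa\Theta)\ge\kappa\sin\Theta$. For old vertices it is Lemma 3.4.

It remains to consider a new vertex in $I$. Its angle is at most $\frac35\Theta$, by concavity of the sine. Make it end 2 of its edges. Then
$$\xi\le\frac\omega2\,\frac{a-1}{a+1}+\frac{1-\omega}2\cdot\frac4{13}.$$
If $a\le b$, this is at most $\frac2{13}$. Otherwise $\omega<\frac12$, and $a\le3$ gives $\xi\le\frac18+\frac1{13}<0.202$. By (3.2), the next angle is at most
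$$\Big(0.6+\frac{2\cdot0.154}{0.798}\Big)\Theta\le0.986\,\Theta.$$
So all angles in $J_{m+j}$ are at most $\Theta_j=\kappa^j\pi/2$.

*Step 2: the ratios tend to one.* Let $\bar\tau$ be the largest of the numbers $\log r$ at old vertices and $(\log r)/0.43$ at new vertices of $J_{m+j}$. Then $\bar\tau\le\log3$.

By (2.1), replacing $w$ by $\xi^0T$ changes the next logarithmic ratios by $O(\Theta_j)$. We make this replacement. Since $|\xi^0|\le\frac12\tanh(\bar\tau/2)\le\frac14$, convexity gives $\operatorname{artanh}|\xi^0|\le\bar\tau/4$. Hence an inserted vertex has $\log r\le\bar\tau/4$, and a new vertex acquires $\log r\le0.68\,\bar\tau$.

At an old vertex put $\tau=\log r$, with $+$ the longer side. The next signed logarithmic ratio is
$$\tau+\tfrac12\log\frac{1+\xi^0_+}{1+\xi^0_-}=\tau+c'(\xi^0_+-\xi^0_-),\qquad c'\in[\tfrac25,\tfrac23].$$
It is at least $-\bar\tau/4$. For an upper bound, note that $\Omega=\omega_++\omega_-\ge\frac37+0.243>\frac23$ and $\tanh(\tau/2)\ge0.455\,\tau$. Therefore
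$$\xi^0_+-\xi^0_-\le-\frac\Omega2\tanh\frac\tau2+\frac{2-\Omega}2\cdot0.215\,\bar\tau\le0.144\,\bar\tau-0.151\,\tau.$$
The signed logarithmic ratio is thus at most $0.998\,\bar\tau$. Restoring the error, we get $\bar\tau'\le0.998\,\bar\tau+C\Theta_j$. Consequently
$$\|\sigma^{m+j}\|+\|\delta^{m+j}\|\le C\kappa^j.$$

*Step 3: comparison with the stationary schemes.* The second line of (4.4) now satisfies Proposition 4.1 with $h_j=0$, which gives the bound on $\delta$. The first line satisfies it with $h_j=C(j+1)^24^{-j}$, which gives the bound on $\sigma$. ∎

**Corollary 4.1.** *In a regular region $I$ of level $m$, the function $f$ is $C^1$ and $f'\ne0$. If $M=\sup_I|f_m'|$, then $|f'|\le CM$ on $I$ and*
$$|f'(t)-f'(\tilde t)|\le CM\,(2^m|t-\tilde t|)^\gamma\qquad(t,\tilde t\in I,\ |t-\tilde t|\le2^{-m}),$$
*with $C$ absolute. The unit tangent has modulus of continuity $O(h\log(1/h))$ on $I$.*

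*Proof.* One refinement replaces the value $|f_k'|\,T$ of the step function $f_k'$ by $|f_k'|(T\pm w)$. At level $m+j$ we have $|w|\le\min\{\frac12,C\lambda^j\}$. So $|f'_{m+j}|$ stays within fixed positive multiples of $|f'_m|$.

Both $f'_{m+j+1}-f'_{m+j}$ and the jumps of $f'_{m+j}$ are therefore $O(M\lambda^j)$. Thus $f_k'$ converges uniformly, and its limit oscillates by $O(M\lambda^j)$ on intervals of length $2^{-m-j}$. This limit is $f'$.

By (2.2), the directions satisfy the same estimates with $(j+1)2^{-j}$ in place of $M\lambda^j$. ∎

### 4.3 Smoothness analysis at the control points

Let $Z$ be the set of control points that are tame at no level $k\ge3$. By Proposition 3.1, every compact interval with dyadic endpoints that avoids $Z$ is a regular region of some level.

**Lemma 4.2.** *Make a point of $Z$ end 1 of both its edges. As $k\to\infty$, the quantities $\pi-\theta$ and $\psi_\pm$ tend to zero geometrically, and $T_\pm$ converge to opposite unit vectors. For all large $k$,*
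$$a_\pm\in[\tfrac13,3],\qquad b_\pm\in[1.16,1.6],\qquad B(a_\pm,b_\pm)\le0.315,\qquad |T_\pm+w_\pm|\le0.82.$$

*Proof.* For large $k$ the ratio is at most 3, so $\phi=\pi-\theta<\pi/2$. Put $\beta=\frac53\max\sin\psi_\pm$. If $\phi>0$ and $\beta\le\sin\phi$, then (3.5) and Lemma 3.1(ii) give
$$\phi'\ge1.0003\,\phi,\qquad \beta'\le\sin\phi\le\sin\phi'.\tag{4.5}$$
These conditions would then persist and make $\phi$ unbounded. Hence $\sin\phi\le\beta$ at all large levels, and Lemma 3.1(ii) gives $\beta'\le0.994\,\beta$. By (2.2) the changes of direction are summable. This proves the first assertion.

By the equality case in (2.4), $\xi=-\frac12+B(a,b)+o(1)$ and $\eta=o(1)$. Since $B(3,\frac58)<0.47$, formula (2.3) shows that eventually $b\ge1$. Then $B\le B(3,1)=0.35$, so eventually $b\ge1.16$. Finally $B(3,1.16)<0.315$. ∎

**Theorem 4.1.** *For every initial polygon in $\mathbb R^d$ with distinct consecutive points, the limit $f$ of the centripetal four-point scheme has the following properties.*

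*(i) $f$ is $C^1$ on $\mathbb R$, and $f'$ is locally Hölder continuous with exponent $\gamma=\log_2(4-2\sqrt2)$.*

*(ii) The zero set of $f'$ is the set $Z\subset\mathbb Z$. On compact intervals avoiding $Z$, the unit tangent has modulus of continuity $O(h\log(1/h))$.*

*(iii) Each point of $Z$ is a cusp, in the sense that the directions of its two edges converge to opposite unit vectors.*

*Proof.* Corollary 4.1 gives (i) and (ii) away from $Z$, and Lemma 4.2 gives (iii).

Suppose $0\in Z$, and consider the rings $I_k=[2^{-k-1},2^{-k}]$, $k\ge1$. Each $I_k$ is a regular region of level $k+2$. By Lemma 4.2, $|f_k'|\le C\,0.82^k$ on $[0,2^{-k}]$. Two further steps increase this by a factor of at most $9/4$.

Corollary 4.1 gives $|f'|\le C\,0.82^k$ on $I_k$. It also bounds the $\gamma$-Hölder seminorm of $f'$ on $I_k$ by $C(0.82/\lambda)^k$. These bounds are summable, since $0.82<\lambda$. Thus $f'$ is $\gamma$-Hölder on $(0,\frac12]$ and tends to zero at $0$. The same holds on the left. As $f$ is continuous, it is differentiable at $0$ with $f'(0)=0$. ∎

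### 4.4 Absence of cusps for almost all polygons

The four edges nearest to a vertex determine the four nearest edges at the next level. This defines a real-analytic map $\Phi$ of $X=(\mathbb R^d\setminus\{0\})^4$ into itself. It induces a map $\hat\Phi$ on the quotient of $X$ by positive scalings.

**Theorem 4.2.** *Let $d\ge2$. There is a relatively closed set $\mathcal N\subset X$ of measure zero such that a control point is a cusp exactly when its four nearest initial edges belong to $\mathcal N$. In particular, almost every closed polygon with a given number of vertices has a regular $C^1$ limit curve.*

*Proof.* Let $\mathcal N$ be the set of configurations that lead to a cusp. At any other configuration, the angle tends to $0$ and the ratio to $1$, by Proposition 4.2. So the vertex satisfies the conditions of tameness strictly at some level $k\ge3$. This is an open condition, and hence $\mathcal N$ is closed.

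*Step 1: an orbit in $\mathcal N$ converges to a fixed point of $\hat\Phi$.* Write $a=a_+$, $B_+=B(a,b_+)$ and $B_-=B(1/a,b_-)$. By Lemma 4.2 and its proof, up to errors $o(1)$,
$$b_\pm'=\Big(\frac{3/2-B_\pm}{1/2+B_\pm}\Big)^{1/2},\qquad a'=a\Big(\frac{1/2+B_-}{1/2+B_+}\Big)^{1/2}.$$
By the intermediate value theorem, this system has a fixed point $a=1$, $b_\pm=b_*\in(1.3,1.4)$.

On the ranges of Lemma 4.2 we have $0.109\le B\le0.315$ and
$$\frac{\partial\log B}{\partial\log a}=\frac{a(b+\frac12)}{(a+\frac12)(a+b+1)}\in[0.26,0.391],$$
$$\Big|\frac{\partial\log B}{\partial\log b}\Big|=\frac b{b+1}+\frac b{a+b+1}\le1.161,\qquad
\Big|\frac{d\log b'}{d\log B}\Big|=\frac{B}{(\frac32-B)(\frac12+B)}\le0.327.$$
Let $A=\limsup|\log a|$ and $D=\limsup\max_\pm|\log(b_\pm/b_*)|$. Then $D\le0.327(0.391A+1.161D)$, so $1.161D\le0.24A$. By the mean value theorem,
$$\log a'=\log a-c(2\alpha\log a+E)+o(1),$$
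where $c\in[0.08,0.2]$, $\alpha\in[0.26,0.391]$ and $|E|\le0.48A+o(1)$. It follows that $A\le(1-0.04\cdot0.08)A$, so $A=D=0$.

The orbit therefore converges, modulo scaling, to $z_T=(-b_*^2T,-T,T,b_*^2T)$ for some unit vector $T$. Each $z_T$ is a fixed point of $\hat\Phi$.

*Step 2: these fixed points are unstable.* Rotate the last two edges of $z_T$ through a small angle $\phi$. Then $\psi_\pm=0$, and (4.5) holds as long as the orbit stays near $z_T$. Fixing $k$ and letting $\phi\to0$ gives
$$\|D\hat\Phi(z_T)^k\|\ge c\cdot1.0003^k,$$
with $c>0$ independent of $k$. So $D\hat\Phi(z_T)$ has an eigenvalue of modulus greater than one.

We use the standard cone argument. Split the tangent space as $E^u\oplus E^{cs}$ according to whether the eigenvalues have modulus greater than one, and choose adapted norms. In a small ball about $z_T$, the cone $|v^u|\ge|v^{cs}|$ of differences of points is preserved by $\hat\Phi$, and its $E^u$ components are uniformly expanded. The points whose forward orbits stay in this ball thus form a Lipschitz graph over a subset of $E^{cs}$. This graph has measure zero.

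Finitely many such balls cover all the $z_T$. By Step 1, there is a null set $W\subset X$ with $\mathcal N\subset\bigcup_k\Phi^{-k}(W)$.

*Step 3: preimages of null sets are null.* Near four equal edges, use as coordinates the length and direction of one central edge, together with $\sigma_i$ and the normal part of $\delta_i$ for $i=-1,0,1$. By (4.4), $D\Phi$ is block triangular at four equal edges. The block for the central edge is invertible. The other diagonal blocks are the restrictions of $S_{1/32}$ and $S_{1/16}$ to the indices $-1,0,1$, and have determinant $16\nu^2\ne0$.

Since $X$ is connected and $\Phi$ is analytic, $\det D\Phi\ne0$ almost everywhere. Hence $\Phi^{-1}$ preserves null sets, and $\mathcal N$ is null. ∎

## 5 Application examples

### 5.1 Optimality of the exponent and of the modulus

Take monotone data on a line with $\sigma^0_0=\varepsilon$ and all other $\sigma^0_i=0$. For small $\varepsilon>0$, (4.1) and (4.4) give $\|\sigma^k\|\le C\varepsilon\lambda^k$ and
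$$(L\sigma^{k+1})_0=\lambda(L\sigma^k)_0+O(\varepsilon^2\lambda^{2k}).$$
So $(L\sigma^k)_0\ge\frac12\varepsilon\lambda^k$ for all $k$. The numbers $2^k\ell^k_i$ are divided differences of $f$, and $f'(0)\ne0$. Hence $f'$ is not Hölder continuous near $0$ with any exponent above $\gamma$.

Next take a planar polygon with unit edges and a single nonzero angle $\varepsilon$, located at $0$. For small $\varepsilon$, Lemma 4.1 and (4.4) give $\|\sigma^k\|+\|\delta^k\|\le C\varepsilon\,0.9^k$. Then Proposition 4.1, (4.3) and (4.2) give
$$\delta^k_0=(1+k/2)\,2^{-k}\delta^0_0+O\big(\varepsilon^2(k+1)2^{-k}\big).$$
So the modulus $h\log(1/h)$ cannot be improved, and the unit tangent need not be Lipschitz continuous.

### 5.2 Polygons with and without cusps

If $x^0_{-i}=x^0_i$ for all $i$, then $f$ is even and $0\in Z$. So cusps cannot be excluded in Theorem 4.1.

On the other hand, suppose a control point initially has ratio at most $2.7$, angle at most $\pi/2$ and two mild neighbours. By Lemmas 3.1, 3.3 and 3.4 it stays tame. For instance, the limit curve is regular whenever all initial angles are at most $\pi/5$ and adjacent edge lengths differ by a factor of at most $5/2$.

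### 5.3 The chordal scheme

With knot intervals $|x^k_{i+1}-x^k_i|$, monotone collinear data are refined by midpoint insertion. Hence $f$ need not be $C^1$, and only tangent continuity can be expected.

**Proposition 5.1.** *There is $\theta_*>0$ with the following property. If all angles of the initial polygon are at most $\theta_*$, then the chordal limit curve has a locally Hölder continuous unit tangent, whatever the edge lengths.*

*Proof.* Let $a,b$ now denote plain quotients of lengths. The new edges are again $\frac\ell2(T\pm w)$, with the same formula for $\omega$ and
$$w=p(T_1-T)-q(T_2-T),\qquad p=\frac\omega{2(a+1)},\qquad q=\frac{1-\omega}{2(b+1)}.$$
At a vertex, let $s\in[\frac12,1)$ be the share of the longer edge in the sum of the two lengths. Let $N$ be the supremum of $s\theta$ over old vertices and of $2|w|$ over the edges just subdivided. At level 1, $N\le3\theta_*$. New vertices have angle at most $N$ and length quotient $1+O(N)$.

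We compute up to errors $O(N^2)$, uniformly in the lengths. Make the old vertex end 1 of each edge. We may then take $b=1$, so that $\omega\le\frac34$.

The next value of $2|w|$ is at most $\omega N+(1-\omega)N/2\le\frac78N$. By (3.2), a new vertex acquires an angle of at most $N+\frac34N$, and so $s\theta\le\frac78N$ there.

At an old vertex, the shares $s_+=s$ and $s_-=1-s$ give $\omega_\pm=3s_\pm/(2+2s_\pm)$. Put $\Sigma=\omega_+s_++\omega_-s_-$. Then $\Sigma\ge\frac12$ and $2-\omega_+-\omega_-=\frac12+\Sigma$. By Lemma 2.2, the next value of $s\theta$ is at most
$$\Big(1-\frac\Sigma2+\frac s4\big(\tfrac12+\Sigma\big)\Big)N.$$
This factor is less than one for every $s\in[\frac12,1]$, since $\Sigma=\frac34$ at $s=1$. By compactness, $N'\le\rho N+CN^2$ with $\rho<1$.

For small $\theta_*$, therefore, $N$ decays geometrically. As in Corollary 4.1, $|f_k'|$ converges locally uniformly and stays locally bounded away from zero, while the directions converge to a Hölder continuous function. ∎

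## References

[1] C. Conti, M. Donatelli, L. Romani, P. Novara, *Convergence and normal continuity analysis of non-stationary subdivision schemes near extraordinary vertices and faces*, arXiv:1707.01954.

[2] I. Daubechies, O. Runborg, W. Sweldens, *Normal multiresolution approximation of curves*, Constr. Approx. 20 (2004), 399–463.

[3] S. Dubuc, *Interpolation through an iterative scheme*, J. Math. Anal. Appl. 114 (1986), 185–204.

[4] N. Dyn, M. S. Floater, K. Hormann, *Four-point curve subdivision based on iterated chordal and centripetal parameterizations*, Comput. Aided Geom. Design 26 (2009), 279–286.

[5] N. Dyn, K. Hormann, *Geometric conditions for tangent continuity of interpolatory planar subdivision curves*, Comput. Aided Geom. Design 29 (2012), 332–347.

[6] N. Dyn, D. Levin, *Analysis of asymptotically equivalent binary subdivision schemes*, J. Math. Anal. Appl. 193 (1995), 594–621.

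[7] N. Dyn, D. Levin, J. A. Gregory, *A 4-point interpolatory subdivision scheme for curve design*, Comput. Aided Geom. Design 4 (1987), 257–268.

[8] T. Ewald, U. Reif, M. Sabin, *Hölder regularity of geometric subdivision schemes*, Constr. Approx. 42 (2015), 425–458.

[9] F. Kuijt, R. van Damme, *Monotonicity preserving interpolatory subdivision schemes*, J. Comput. Appl. Math. 101 (1999), 203–229.

[10] E. T. Y. Lee, *Choosing nodes in parametric curve interpolation*, Comput. Aided Design 21 (1989), 363–370.

[11] H. Ugail, *Smooth curves from curvature-driven subdivision*, arXiv:2610.00020.
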